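\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Essential self-adjointness on Lipschitz and H\"older domains]
{Hardy barriers without the Hardy constant: essential self-adjointness of drift-diffusion operators on Lipschitz and H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the essential self-adjointness of $H=-\frac1\rho\nabla\cdot\rho\bbD\nabla+V$ on bounded domains $\Omega\subset\R^d$ with rough boundary. Let $\delta$ be the distance to $\partial\Omega$ and let $c\geq0$. On every Lipschitz domain, $-\Delta+c\,\delta^{-2}$ is essentially self-adjoint if and only if $c\geq\frac34$, although the Hardy inequality behind this threshold on smooth domains is in general false there. On $\cC^{0,\alpha}$ domains $c\geq1-\frac{\alpha^2}4$ is sufficient. For $d\geq3$ and every $\alpha<1$ we construct a $\cC^{0,\alpha}$ domain on which $\frac34$ is not sufficient, while in the plane $\frac34$ suffices for all domains with continuous boundary. The criteria come from Hardy barriers whose strength is determined by the response of the Dirichlet problem to the removal of a thin boundary layer.
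\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

This paper is about the essential self-adjointness, on $\cC_0^\infty(\Omega)$, of the drift-diffusion operator
\begin{equation}\label{I:H}
H=-\frac1\rho\nabla\cdot\rho\bbD\nabla+V
\end{equation}
when the boundary of the bounded domain $\Omega\subset\R^d$ is not smooth. The basic case is $H=-\Delta+V$. The basic question is how fast $V$ must grow, in terms of $\delta(x)=\dist(x,\partial\Omega)$, in order to confine a quantum particle to $\Omega$.

On an interval, Weyl's theory gives the threshold $V=\frac34\delta^{-2}$ \cite[Theorem X.10]{RS}. On an arbitrary domain $V\geq\delta^{-2}$ is sufficient (see \cite{KSWW}, \cite{Br}), and the punctured disc shows that the constant $1$ cannot be lowered. For $\cC^2$ boundaries the one-dimensional threshold is recovered. This is contained in the work of Brusentsev \cite{Br}, and G.~Nenciu and I.~Nenciu \cite{NN1} found the optimal logarithmic corrections. The method of \cite{NN1} has since been carried over to manifolds \cite{PRS} and to drift-diffusion operators \cite{NN2}, \cite{Ro1}, \cite{Ro2}, \cite{NN3}. For $\rho=\delta^\gamma$, $\bbD=\delta^\beta$ with $\beta<2$, and $V\geq v\delta^{\beta-2}$ near a $\cC^2$ boundary, the criterion of \cite{NN3} reads
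\begin{equation}\label{I:NN}
(\beta+\gamma-1)^2+4v\geq(\beta-2)^2 .
\end{equation}

The method combines an Agmon estimate \cite{Ag} with a weak Hardy inequality
\begin{equation}\label{I:Hardy}
\int_\Omega|\nabla\varphi|^2dx\geq\int_\Omega\Big(\frac{\fh}{\delta^2}-C\Big)|\varphi|^2dx,\qquad\varphi\in\cC_0^\infty(\Omega),
\end{equation}
or a weighted form of it. If \eqref{I:Hardy} holds, then $V\geq(1-\fh)\delta^{-2}$ is confining (Ward \cite{W}). On smooth or convex domains one can take $\fh=\frac14$, but roughness destroys this input. The best $\fh$ is below $\frac14$ for a polygon with a large re-entrant angle \cite{D1}, \cite{Ba}. In $\R^3$ it is arbitrarily small if the boundary has a thin inward cone, and it is zero for an inward cusp. It is pointed out in \cite[Section 5]{NN3} that optimal results for rough boundaries are largely missing. To our knowledge, no confinement constant smaller than $1$ was available for the class of Lipschitz domains in dimension $d\geq3$.

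Our purpose is to determine what happens to the threshold $\frac34$ itself. For Schr\"odinger operators the results are the following.
\begin{itemize}
\item[(a)] On every Lipschitz domain $V\geq\frac34\delta^{-2}$ is confining, and the logarithmic corrections of \cite{NN1} are allowed as well (Theorem \ref{Schr}). On every Lipschitz domain the constant $\frac34$ is optimal (Theorem \ref{Nec}).
\item[(b)] On every $\cC^{0,\alpha}$ domain $V\geq(1-\frac{\alpha^2}4)\delta^{-2}$ is confining (Theorem \ref{Schr}).
\item[(c)] For $d\geq3$ and each $\alpha<1$ there is a $\cC^{0,\alpha}$ domain on which $\frac34\delta^{-2}$ is not confining. The constant needed for this class tends to $1$ as $\alpha\to0$ (Theorem \ref{Hol}).
\item[(d)] For $d=2$, $V\geq\frac34\delta^{-2}$ is confining whenever the boundary is locally the graph of a continuous function (Theorem \ref{Schr}).
\end{itemize}
Thus, for $d\geq3$, Lipschitz regularity is exactly the point on the H\"older scale down to which the one-dimensional threshold survives. Theorem \ref{DD} extends \eqref{I:NN} to Lipschitz domains for a range of anisotropic drift-diffusion operators.

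The idea is that the Agmon estimate does not need a barrier which is pointwise large. It needs one whose square root has a large integral along every path to the boundary layer $\{\delta<\nu\}$, and this barrier may depend on $\nu$. We build it from the solutions of one Dirichlet problem on $\Omega$ and on $\{\delta>\nu\}$, using the supersolution construction of Hardy weights \cite{DFP}. Its strength is governed by the difference of the two energies. This difference has to be bounded from \emph{above}, so one trial function is enough, and a trial function is obtained by pushing the domain into itself.

Section \ref{S:2} fixes the setting. The barriers are constructed in Section \ref{S:3}, and the criteria for essential self-adjointness are derived in Section \ref{S:4}. Section \ref{S:5} contains the negative results. In Section \ref{S:6} we compare with earlier work, identify the operator domain above the threshold, and list some open problems.

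\section{The setting}\label{S:2}

Throughout, $\Omega\subset\R^d$, $d\geq2$, is bounded, open and connected. We put $\nu_0=\max_\Omega\delta$ and
\[
\Gamma_\nu=\{x\in\Omega\,|\,\delta(x)<\nu\},\qquad\Omega_\nu=\{x\in\Omega\,|\,\delta(x)>\nu\},\qquad0<\nu<\nu_0 .
\]
We say that $\Omega$ is of class $\cC^0$ if each boundary point is the centre of a ball $B$ with $\Omega\cap B=U\cap B$, where in suitable Cartesian coordinates
\begin{equation}\label{S:U}
U=\{x=(x',x_d)\,|\,x_d>F(x')\},\qquad F\in\cC(\R^{d-1}).
\end{equation}
Let $\varpi$ be nondecreasing, with $\varpi(0+)=0$ and $\varpi(t)\geq t$. We say that $\partial\Omega$ has modulus $\varpi$ if the functions $F$ can be chosen with $|F(x')-F(y')|\leq\varpi(|x'-y'|)$. The domain is of class $\cC^{0,\alpha}$, $0<\alpha\leq1$, if one can take $\varpi(t)=Ct^\alpha$ for small $t$. The case $\alpha=1$ is that of Lipschitz domains.

\medskip
\noindent\textbf{Assumption A.} The function $\rho:\Omega\to(0,\infty)$ is locally Lipschitz, $V\in L^\infty_{loc}(\Omega;\R)$, and
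\begin{equation}\label{S:A}
\rho\,\bbD=\delta^\sigma\bbB,\qquad\|\bbD\|\leq C\delta^\beta,\qquad0\leq\sigma<1,\quad\beta<2,
\end{equation}
where $\bbB$ is a Lipschitz function on $\overline\Omega$ with values in the real symmetric, strictly positive matrices.

\medskip
The model case is $\rho=r\delta^\gamma$, $\bbD=\delta^\beta\mathbb A$, with $r>0$ and $\mathbb A>0$ Lipschitz on $\overline\Omega$ and $\sigma=\beta+\gamma$. Schr\"odinger operators correspond to $\rho=1$, $\bbB=1$, $\sigma=\beta=0$.

The operator \eqref{I:H} with domain $\cC_0^\infty(\Omega)$ is symmetric in $L^2(\Omega;\rho\,dx)$, whose norm is denoted by $\|\cdot\|$. We write $|Y|_\bbD^2=Y\cdot\bbD Y$, and similarly for $\bbB$. Let $\cF$ be the space of real, bounded functions in $H^1(\Omega)$ with compact support in $\Omega$. For $\varphi\in\cF$ let
\[
h_0[\varphi]=\int_\Omega|\nabla\varphi|_\bbD^2\,\rho\,dx,\qquad h[\varphi]=h_0[\varphi]+\int_\Omega V\varphi^2\rho\,dx .
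\]
We use the following standard facts (see \cite[Theorem X.26]{RS}, \cite{Ag}, \cite[Section 2]{Ro1}).

\begin{lemma}\label{Basic}
Suppose $H\geq E_0$ and let $E<E_0$. Then $H$ is essentially self-adjoint if and only if $(H^*-E)\psi=0$ has no nonzero real solution. Every real solution belongs to $H^1_{loc}\cap L^\infty_{loc}$ and satisfies
\begin{equation}\label{S:loc}
h[\zeta\psi]-E\|\zeta\psi\|^2=\int_\Omega|\nabla\zeta|_\bbD^2\,\psi^2\rho\,dx,\qquad\zeta\in\cF .
\end{equation}
\end{lemma}

Here the regularity of $\psi$ is interior elliptic regularity, and \eqref{S:loc} is the equation tested with $\zeta^2\psi$. For the maximum principle and the Harnack inequalities we refer to \cite[Chapter 8]{GT}. Functions in $H^1_0$ are always extended by zero.

\section{Hardy barriers from domain perturbation}\label{S:3}

Let $\fb[\varphi,\phi]=\int_\Omega\nabla\varphi\cdot\bbB\nabla\phi\,dx$ and $\fb[\varphi]=\fb[\varphi,\varphi]$. Fix $f\in L^\infty(\Omega)$ with $f\geq0$, $f\not\equiv0$, and let $w\in H^1_0(\Omega)$ solve $-\nabla\cdot\bbB\nabla w=f$. Then $w$ is bounded, and it is continuous and strictly positive in $\Omega$. The quantity which replaces the Hardy constant is
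\begin{equation}\label{H:tau}
\tau(\nu)=\min\big\{\fb[w-\varphi]\;\big|\;\varphi\in H^1_0(\Omega_\nu)\big\}>0 .
\end{equation}
Note that for all $\varphi\in H^1_0(\Omega)$
\begin{equation}\label{H:energy}
\fb[w-\varphi]=\cE(\varphi)-\cE(w),\qquad\text{where }\ \cE(\varphi)=\fb[\varphi]-2\int_\Omega f\varphi\,dx .
\end{equation}
The next theorem requires no regularity of $\partial\Omega$.

\begin{theorem}\label{Hardy}
Let Assumption A hold. For each $0<\nu<\nu_0$ there is a function $p_\nu\in H^1(\Omega)$, with $0<\inf p_\nu\leq p_\nu\leq1$, which has the following properties.

i. $p_\nu=1$ on $\Omega\setminus\Omega_\nu$.

ii. For each compact $K\subset\Omega$ there is $C_K$ such that $p_\nu\leq C_K\tau(\nu)$ on $K$ for all small $\nu$.

iii. For all $\varphi\in\cF$,
\begin{equation}\label{H:main}
h_0[\varphi]\geq\frac{1-\sigma}4\int_\Omega\Big(|\nabla\ln p_\nu|_\bbD^2-\sigma|\nabla\ln\delta|_\bbD^2\Big)\varphi^2\rho\,dx .
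\end{equation}
\end{theorem}

We need the following known inequality (see \cite{DFP}).

\begin{lemma}\label{Two}
Let $O\subset\Omega$ be open. Let $u_1,u_2\in H^1_{loc}(O)$ be locally bounded below by positive constants and satisfy $-\nabla\cdot\bbB\nabla u_i\geq0$ in $O$. Then for all $\phi\in\cF$ supported in $O$
\[
\fb[\phi]\geq\frac14\int_O\Big|\nabla\ln\frac{u_1}{u_2}\Big|_\bbB^2\phi^2dx .
\]
\end{lemma}

\begin{proof}
Put $Y_i=\nabla\ln u_i$. Testing with $\phi^2/u_i$ gives $\int|Y_i|_\bbB^2\phi^2\leq2\int\phi\nabla\phi\cdot\bbB Y_i$. Averaging over $i$,
\[
\frac12\int\big(|Y_1|_\bbB^2+|Y_2|_\bbB^2\big)\phi^2\leq\int\phi\nabla\phi\cdot\bbB(Y_1+Y_2)\leq\fb[\phi]+\frac14\int|Y_1+Y_2|_\bbB^2\phi^2 .
\]
The parallelogram law finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hardy}]
Let $w_\nu$ be the minimizer in \eqref{H:tau}, that is, the $\fb$-orthogonal projection of $w$ on $H^1_0(\Omega_\nu)$. Put $z=w-w_\nu$ and $\tau=\tau(\nu)$. By orthogonality
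\begin{equation}\label{H:z}
\nabla\cdot\bbB\nabla z=0\ \text{ in }\Omega_\nu,\qquad\tau=\fb[z]=\fb[w,z]=\int_\Omega fz\,dx .
\end{equation}
Since $f\geq0$, we have $\cE(\varphi_+)\leq\cE(\varphi)$ for all $\varphi\in H^1_0(\Omega)$. In particular $w_\nu\geq0$. Let $0\leq\varphi\in H^1_0(\Omega)$ and $s>0$. The function $(w_\nu-s\varphi)_+$ lies between $0$ and $w_\nu$, so it belongs to $H^1_0(\Omega_\nu)$. Hence
\[
\cE(w_\nu)\leq\cE\big((w_\nu-s\varphi)_+\big)\leq\cE(w_\nu-s\varphi),
\]
which means that $\fb[z]\leq\fb[z+s\varphi]$. Letting $s\downarrow0$ gives $\fb[z,\varphi]\geq0$. Thus $z$ is a supersolution in all of $\Omega$, and $0\leq z\leq w$. Define
\[
p_\nu=\frac{z+\tau}{w+\tau}.
\]
The bounds on $p_\nu$ and property i are clear.

For ii, enlarge $K$ so that $\int_Kf>0$, and choose a connected open set $O$ with $K\subset O\Subset\Omega$. For small $\nu$ we have $O\subset\Omega_\nu$. By Harnack's inequality and \eqref{H:z}, $\sup_Kz\leq C\inf_Kz\leq C\tau/\int_Kf$. Since $\inf_Kw>0$, ii follows.

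For iii, apply Lemma \ref{Two} with $u_1=z+\tau$, $u_2=w+\tau$ and $\phi=\delta^{\sigma/2}\varphi$. By \eqref{S:A} this gives
\[
\frac14\int_\Omega|\nabla\ln p_\nu|_\bbD^2\,\varphi^2\rho\,dx\leq\int_\Omega\Big|\nabla\varphi+\frac\sigma2\varphi\nabla\ln\delta\Big|_\bbD^2\rho\,dx .
\]
By convexity,
\[
\Big|\nabla\varphi+\frac\sigma2\varphi\nabla\ln\delta\Big|_\bbD^2\leq\frac1{1-\sigma}|\nabla\varphi|_\bbD^2+\frac\sigma4|\nabla\ln\delta|_\bbD^2\,\varphi^2 ,
\]
and \eqref{H:main} follows.
\end{proof}

It remains to bound $\tau$. Estimates of the kind stated in part i below are known in the theory of domain perturbation, see Savar\'e and Schimperna \cite{SS} and Burenkov and Lamberti \cite{BL}; we include the short proof. We write $\lambda_k(\cdot)$ for the eigenvalues of the Dirichlet Laplacian.

\begin{proposition}\label{Tau}
The following estimates hold for all small $\nu$.

i. If $\partial\Omega$ has modulus $\varpi$, then $\tau(\nu)\leq C\varpi(2\nu)$.

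ii. If $d=2$, $\Omega$ is of class $\cC^0$, $\bbB=1$ and $f$ has compact support in $\Omega$, then $\tau(\nu)\leq C\nu\ln^2\frac1\nu$.

iii. If $\Omega$ is arbitrary, $\bbB=1$ and $w$ is the normalized ground state of the Dirichlet Laplacian, then $\tau(\nu)\leq C\big(\lambda_1(\Omega_\nu)-\lambda_1(\Omega)\big)$.
\end{proposition}

\begin{proof}
i. Cover $\partial\Omega$ by open balls $B_1,\dots,B_J$ such that $\Omega\cap B_j=U_j\cap B_j$, where $U_j$ is of the form \eqref{S:U} with vertical unit vector $e_j$. Then
\begin{equation}\label{H:push}
U_j+se_j\subset U_j\ \text{ for }s\geq0,\qquad B(x+se_j,2\nu)\subset U_j\ \text{ for }x\in U_j,\ s\geq2\varpi(2\nu).
\end{equation}
Choose $0\leq\chi_j\in\cC_0^\infty(B_j)$ with $\sum_j\chi_j=1$ in a neighbourhood $\mathcal N$ of $\partial\Omega$, and put
\[
\Phi(x)=x+t\sum_{j=1}^J\chi_j(x)e_j,\qquad t=2J\varpi(2\nu).
\]
For small $\nu$ this is a diffeomorphism of $\R^d$ at distance $O(t)$ from the identity in $\cC^1$.

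We claim that $\Phi(\Omega)\subset\Omega_\nu$. Points of the compact set $\Omega\setminus\mathcal N$ are clearly mapped into $\Omega_\nu$. Let $x\in\Omega\cap\mathcal N$ and pick $i$ with $\chi_i(x)\geq1/J$. By \eqref{H:push} the ball $B(x+t\chi_i(x)e_i,2\nu)$ lies in $\Omega$. Translate it successively by the vectors $t\chi_j(x)e_j$, $j\neq i$. For small $\nu$ all these balls lie in every $B_j$ with $\chi_j(x)>0$, so by \eqref{H:push} they stay in $\Omega$. The last one is $B(\Phi(x),2\nu)$, which proves the claim.

Therefore $\varphi=w\circ\Phi^{-1}$ belongs to $H^1_0(\Omega_\nu)$. Since $\bbB$ is Lipschitz and uniformly positive, a change of variables gives $\fb[\varphi]\leq(1+Ct)\fb[w]$. Also $\|\varphi-w\|_{L^2}\leq Ct\|\nabla w\|_{L^2}$. By \eqref{H:energy}, $\tau(\nu)\leq\cE(\varphi)-\cE(w)\leq Ct$.

\smallskip
ii. Let $\chi$ be a function of $\delta$ which equals $1$ on $\Gamma_{2\nu}$, vanishes outside $\Gamma_{3\nu}$ and satisfies $|\nabla\chi|\leq1/\nu$. For small $\nu$ we have $\fb[w,\chi^2w]=\int f\chi^2w=0$. The trial function $(1-\chi)w$ gives
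\[
\tau(\nu)\leq\fb[\chi w]=\int|\nabla\chi|^2w^2dx\leq\nu^{-2}\int_{\Gamma_{3\nu}}w^2dx .
\]
So it suffices to show that each $\xi\in\partial\Omega$ has a neighbourhood $\mathcal N$ with
\begin{equation}\label{H:layer}
\int_{\Gamma_\nu\cap\mathcal N}w^2dx\leq C\nu^3\ln^2\frac1\nu .
\end{equation}
Near $\xi$, $\Omega$ agrees with a set $U\subset\mathbb C$ of the form \eqref{S:U}, and we may take $F$ compactly supported. Let $\Phi$ map the upper half-plane conformally onto $U$, with $\Phi(0)=\xi$ and $\Phi(\infty)=\infty$; it extends to a homeomorphism of the closures. By reflection, $\Phi^{-1}(z)=az+O(1)$ at infinity, with $a>0$. For $s>0$ the harmonic function $\operatorname{Im}\big(\Phi^{-1}(z+is)-\Phi^{-1}(z)\big)$ is therefore bounded in $U$. It is nonnegative on $\partial U$, hence in $U$. Letting $s\downarrow0$ we see that $Q=1/\Phi'$ has nonnegative real part.

For $0<q<1$ it follows that $\operatorname{Re}Q^q\geq\cos(q\pi/2)|Q|^q\geq(1-q)|Q|^q$. Applying Poisson's inequality to the positive harmonic function $\operatorname{Re}Q^q$, we get
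\begin{equation}\label{H:Hq}
\int_{-1}^1|Q(s+it)|^qds\leq\frac{2\pi}{1-q}\operatorname{Re}Q^q(i+it)\leq\frac C{1-q},\qquad0<t<1 .
\end{equation}
The function $w$ is harmonic near $\partial\Omega$ and tends to zero there, because planar $\cC^0$ domains are regular for the Dirichlet problem. On a small rectangle $R=(-r,r)\times(0,r)$, the reflection principle and Koebe's theorem give
\[
w\big(\Phi(s+it)\big)\leq Ct,\qquad\delta\big(\Phi(s+it)\big)\geq\tfrac14t|\Phi'(s+it)| .
\]
Hence, by \eqref{H:Hq},
\[
\int_{\Gamma_\nu\cap\Phi(R)}w^2dx\leq C\int_{R\cap\{t|\Phi'|<4\nu\}}\big(t|\Phi'|\big)^2ds\,dt
\leq C\nu^{2+q}\int_R\frac{|Q|^q}{t^q}\,ds\,dt\leq\frac{C\nu^{2+q}}{(1-q)^2}.
\]
The choice $q=1-1/\ln\frac1\nu$ gives \eqref{H:layer}.

\smallskip
iii. Here $f=\lambda_1(\Omega)w$. Write a normalized ground state of $\Omega_\nu$ as $aw+\phi$, with $\phi\perp w$ in $L^2$. Then
\[
\lambda_1(\Omega_\nu)-\lambda_1(\Omega)=\fb[\phi]-\lambda_1(\Omega)\|\phi\|_{L^2}^2\geq\Big(1-\frac{\lambda_1(\Omega)}{\lambda_2(\Omega)}\Big)\fb[\phi].
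\]
The left side tends to $0$ with $\nu$, so $a^2\to1$. The trial function $w+\phi/a$ gives $\tau(\nu)\leq\fb[\phi]/a^2$.
\end{proof}

\section{Essential self-adjointness of drift-diffusion operators}\label{S:4}

We start with a criterion which is valid on every bounded domain.

\begin{theorem}\label{Gen}
Let Assumption A hold, and suppose that a.e.\ in $\Omega$
\begin{equation}\label{E:V}
V\geq\Big(\frac{\sigma(1-\sigma)}4+\omega(\delta)^2\Big)|\nabla\ln\delta|_\bbD^2-C_0,
\end{equation}
where $\omega:(0,\nu_0]\to[0,\infty)$ is bounded and continuous. Put
\[
A(\nu)=\int_\nu^{\nu_0}\omega(t)\frac{dt}t,\qquad
\Theta(\nu)=\Big[(1-\sigma)\ln_+^2\frac1{\tau(\nu)}+4A(\nu)^2\Big]^{1/2},\qquad\nu_l=2^{-l}\nu_0 .
\]
If
\begin{equation}\label{E:sum}
\sum_{l=1}^\infty\nu_l^{2-\beta}e^{\Theta(\nu_l)}=\infty,
\end{equation}
then $H$ is essentially self-adjoint.
\end{theorem}

\begin{proof}
We have $H\geq-C_0$. Let $E=-C_0-1$ and let $\psi$ be a real solution of $(H^*-E)\psi=0$. Fix $\nu=\nu_l$. By \eqref{H:main} and \eqref{E:V}, for all $\varphi\in\cF$,
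\begin{equation}\label{E:barrier}
h[\varphi]-E\|\varphi\|^2\geq\int_\Omega(1+\cH_\nu)\varphi^2\rho\,dx,\qquad
\cH_\nu=\frac{1-\sigma}4|\nabla\ln p_\nu|_\bbD^2+\omega(\delta)^2|\nabla\ln\delta|_\bbD^2 .
\end{equation}
For $\vartheta\in[0,\frac\pi2]$ let
\[
g=\cos\vartheta\,\frac{\sqrt{1-\sigma}}2\ln\frac1{p_\nu}+\sin\vartheta\int_\nu^{\max\{\delta,\nu\}}\omega(t)\frac{dt}t .
\]
This function is bounded, belongs to $H^1(\Omega)$ and vanishes outside $\Omega_\nu$. By the Cauchy--Schwarz inequality, $|\nabla g|_\bbD^2\leq\cH_\nu$.

Let $\chi=\min\{1,(2\delta/\nu-1)_+\}$ and $\zeta=\chi e^g\in\cF$. Since $\chi=1$ on $\Omega_\nu$ and $g=0$ elsewhere, we have a.e.
\[
|\nabla\zeta|_\bbD^2=\zeta^2|\nabla g|_\bbD^2+|\nabla\chi|_\bbD^2\leq\zeta^2\cH_\nu+|\nabla\chi|_\bbD^2 .
\]
Insert this in \eqref{S:loc}, and use \eqref{E:barrier} with $\varphi=\zeta\psi$. The terms containing $\cH_\nu$ are finite and cancel. With $\Sigma_l=\{\nu_{l+1}<\delta<\nu_l\}$ we are left with
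\begin{equation}\label{E:shell}
\|\zeta\psi\|^2\leq\int_\Omega|\nabla\chi|_\bbD^2\,\psi^2\rho\,dx\leq C\nu_l^{\beta-2}\int_{\Sigma_l}\psi^2\rho\,dx .
\end{equation}

Let $K\subset\Omega$ be compact. For large $l$ we have $\chi=1$ on $K$. By Theorem \ref{Hardy} ii and $p_\nu\leq1$,
\[
2g\geq\cos\vartheta\,\sqrt{1-\sigma}\,\ln_+\frac1{\tau(\nu)}+2\sin\vartheta\,A(\nu)-C_K\qquad\text{on }K .
\]
For the best $\vartheta$ the right side equals $\Theta(\nu)-C_K$. Thus \eqref{E:shell} gives, for all large $l$,
\[
\nu_l^{2-\beta}e^{\Theta(\nu_l)}\int_K\psi^2\rho\,dx\leq C_K'\int_{\Sigma_l}\psi^2\rho\,dx .
\]
The sets $\Sigma_l$ are disjoint, so the right side is summable. By \eqref{E:sum}, $\psi=0$ on $K$. Hence $\psi=0$, and Lemma \ref{Basic} applies.
\end{proof}

We can now state the main positive results.

\begin{theorem}\label{DD}
Let $\Omega$ be of class $\cC^{0,\alpha}$, $0<\alpha\leq1$, and let Assumption A hold. Suppose that $V\geq v|\nabla\ln\delta|_\bbD^2-C_0$, with a constant $v\geq\frac14\sigma(1-\sigma)$ such that
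\begin{equation}\label{E:DD}
(1-\sigma)(\alpha^2-\sigma)+4v\geq(2-\beta)^2 .
\end{equation}
Then $H$ is essentially self-adjoint. On a Lipschitz domain, with $\sigma=\beta+\gamma$, condition \eqref{E:DD} coincides with \eqref{I:NN}.
\end{theorem}

\begin{proof}
Take $\omega^2=v-\frac14\sigma(1-\sigma)$. By Proposition \ref{Tau} i, $\ln\frac1{\tau(\nu)}\geq\alpha\ln\frac1\nu-C$. Hence
\[
\Theta(\nu)\geq\big[(1-\sigma)\alpha^2+4\omega^2\big]^{1/2}\ln\frac1\nu-C\geq(2-\beta)\ln\frac1\nu-C,
\]
and the terms of the series \eqref{E:sum} are bounded below by a positive constant.
\end{proof}

\begin{theorem}\label{Schr}
Let $V\in L^\infty_{loc}(\Omega;\R)$. Then $-\Delta+V$ is essentially self-adjoint on $\cC_0^\infty(\Omega)$ in each of the following cases.

i. $\Omega$ is Lipschitz and $V\geq\big(\frac34-\ell(\delta)\big)\delta^{-2}-C_0$, where $\ell$ is continuous on $(0,\nu_0]$, $|\ell|\leq\frac34$, and
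\begin{equation}\label{E:ell}
\int_0^{\nu_0}\ell(t)^2\frac{dt}t<\infty,\qquad
\int_0^{\nu_0}\exp\Big(-\int_t^{\nu_0}\ell(s)\frac{ds}s\Big)\frac{dt}t=\infty .
\end{equation}

ii. For some $\alpha\in(0,1]$ one has $V\geq\big(1-\frac{\alpha^2}4\big)\delta^{-2}-C_0$, and either $\Omega$ is of class $\cC^{0,\alpha}$, or $\lambda_1(\Omega_\nu)-\lambda_1(\Omega)=O(\nu^\alpha)$.

iii. $V\geq\frac34\delta^{-2}-C_0$, and either $d=2$ and $\Omega$ is of class $\cC^0$, or $\partial\Omega$ has a modulus $\varpi(t)=O(t\ln^2\frac1t)$.
\end{theorem}

Condition \eqref{E:ell} holds for $\ell=0$. It also holds if, for small $t$,
\[
\ell(t)=\frac1{\ln\frac1t}+\frac1{\ln\frac1t\,\ln\ln\frac1t}+\cdots
\]
with any finite number of terms. These are the corrections obtained in \cite{NN1} for $\cC^2$ domains.

\begin{proof}
In case ii, Proposition \ref{Tau} i or iii gives $\tau(\nu)=O(\nu^\alpha)$, and we conclude as in Theorem \ref{DD}. In the other two cases we use
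\begin{equation}\label{E:CS}
\Theta(\nu)\geq\frac12\ln\frac1{\tau(\nu)}+\sqrt3\,A(\nu).
\end{equation}
In case i take $\omega=(\frac34-\ell)^{1/2}\geq\frac{\sqrt3}2-\frac{\ell}{\sqrt3}-C\ell^2$. Since $\tau(\nu)=O(\nu)$, \eqref{E:CS} and the first condition in \eqref{E:ell} give
\[
\nu^2e^{\Theta(\nu)}\geq C^{-1}\exp\Big(-\int_\nu^{\nu_0}\ell(s)\frac{ds}s\Big).
\]
The right side changes by a bounded factor on dyadic intervals, so the second condition in \eqref{E:ell} implies \eqref{E:sum}. In case iii take $\omega=\frac{\sqrt3}2$. By Proposition \ref{Tau} ii or i, $\tau(\nu)=O(\nu\ln^2\frac1\nu)$. Then \eqref{E:CS} gives $\nu_l^2e^{\Theta(\nu_l)}\geq(Cl)^{-1}$, and \eqref{E:sum} holds again.
\end{proof}

\section{Optimality}\label{S:5}

In this section $H_c=-\Delta+c\,\delta^{-2}$ on $\cC_0^\infty(\Omega)$, with $0\leq c<1$. A solution means a solution of $-\Delta u+c\,\delta^{-2}u=0$.

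\begin{theorem}\label{Nec}
Let $\Omega$ be any bounded Lipschitz domain and $0\leq c<\frac34$. Then $H_c$ is not essentially self-adjoint.
\end{theorem}

\begin{theorem}\label{Hol}
Let $d\geq3$ and $0<\alpha<1$, and define $c_\alpha\in(\frac34,1)$ by
\begin{equation}\label{O:calpha}
\alpha\sqrt{c_\alpha+\tfrac14}+(1-\alpha)\sqrt{c_\alpha}=1 .
\end{equation}
For every $0\leq c<c_\alpha$, in particular for $c=\frac34$, there is a bounded domain of class $\cC^{0,\alpha}$ on which $H_c$ is not essentially self-adjoint.
\end{theorem}

Both proofs produce a square integrable solution by superposing solutions with a pole on the boundary. Fix a point $x_0\in\Omega$.

\begin{lemma}\label{Sup}
Let $\mu$ be a probability measure on a compact set $K\subset\partial\Omega$, with $\mu(B(x,t))\leq Ct^s$ for all $x$ and $t$. Suppose that for each $\xi\in K$ there is a positive solution $u_\xi$ in $\Omega$ with
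\begin{equation}\label{O:pole}
u_\xi(x_0)=1,\qquad u_\xi(x)\leq C|x-\xi|^{-m},
\end{equation}
where $C$ does not depend on $\xi$ and $0<2m<d+s$. Then $H_c$ is not essentially self-adjoint.
\end{lemma}

\begin{proof}
Approximate $\mu$ weakly by finitely supported probability measures $\mu_n$ on $K$. By Harnack's inequality a subsequence of $\int u_\xi\,d\mu_n(\xi)$ converges locally uniformly to a solution $u\geq0$ with $u(x_0)=1$. It satisfies
\[
u(x)\leq C\int|x-\xi|^{-m}d\mu(\xi)\leq C+C\sum_{j\geq0}2^{jm}\mu\big(B(x,2^{-j})\big).
\]
Since $\int\mu(B(x,t))^2dx\leq Ct^{d+s}$, the series converges in $L^2$. Thus $H_c^*u=0$, while $H_c\geq\lambda_1(\Omega)>0$. Lemma \ref{Basic} finishes the proof.
\end{proof}

The order of the pole is determined by the shape of $\Omega$ near $\xi$, scale by scale.

\medskip
\noindent\textbf{Assumption G} (at $\xi\in\partial\Omega$). There are a unit vector $e$ and radii $t_0>t_1>\cdots$, with $\Lambda\leq t_j/t_{j+1}\leq\Lambda'$, such that
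\begin{itemize}
\item[(G0)] $B(\xi+te,t/2)\subset\Omega$ for $0<t\leq t_0$.
\end{itemize}
Moreover, for each $j$ one of the following holds inside the ball $B(\xi,t_j/32)$:
\begin{itemize}
\item[(G1)] $\{D>3t_{j+1}\}\subset\Omega\subset\{D\geq-3t_{j+1}\}$, where $D(x)=(x-\xi)\cdot e$;
\item[(G2)] $\{D>3t_{j+1}\}\subset\Omega$, where $D$ is the distance to an affine subspace of codimension $2$ which contains $\xi$ and is orthogonal to $e$.
\end{itemize}
We put $k_j=1$ in the first case and $k_j=2$ in the second.

\begin{lemma}\label{Pole}
Let $\frac12+\sqrt{c+\frac14}<b_1<2$ and $\sqrt c<b_2<2$. There is $\Lambda=\Lambda(d,c,b_1,b_2)\geq4$ such that, if Assumption G holds at $\xi$, there is a positive solution $u_\xi$ in $\Omega$ with $u_\xi(x_0)=1$ and
\begin{equation}\label{O:Pi}
u_\xi(x)\leq C\,\Pi_j\ \text{ for }|x-\xi|\geq t_j,\qquad\Pi_j=\prod_{i<j}\Big(\frac{t_i}{t_{i+1}}\Big)^{d-2+b_{k_i}} .
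\end{equation}
The constant $C$ depends only on $\Omega$, $x_0$, $c$, $b_1$, $b_2$, $t_0$ and $\Lambda'$.
\end{lemma}

\begin{proof}
Let $\xi=0$. In Steps 1 and 2 we fix $j$, write $R=t_j$, $r=t_{j+1}$, $k=k_j$, and let $u$ be a positive solution in $\Omega\cap\{|x|>r/2\}$. By (G1) or (G2),
\begin{equation}\label{O:delta}
\delta(x)\geq D(x)-3r\qquad\text{if }D(x)>3r,\ |x|\leq R/64 .
\end{equation}
Harnack's inequality holds with a uniform constant on balls $B(x,t)$ with $t\leq\delta(x)/2$. Together with (G0) and \eqref{O:delta} this gives two comparisons. First, $u(te)$ and $u(t'e)$ are comparable if $t,t'\in[r,R]$ have bounded ratio. Second, for $0<\theta<1$, $u(x)$ is comparable to $u(|x|e)$, with a constant depending only on $d,c,\theta$, provided that
\begin{equation}\label{O:cone}
D(x)\geq\theta|x|,\qquad6r/\theta\leq|x|\leq R/64 .
\end{equation}

\emph{Step 1. If $\Lambda$ is large, then}
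\begin{equation}\label{O:W1}
u(re)\leq(R/r)^{d-2+b_k}u(Re).
\end{equation}
Choose $b\in(0,b_k)$ with $c':=b(b+k-2)>c$. Put $a=d-2+b$ and $n=a+b$. For $T\geq6$ consider
\[
P(x)=\big(D^b-(Tr)^b\big)|x|^{-n}\quad\text{on}\quad O=\{D>Tr,\ T^2r<|x|<R/64\}.
\]
We have $\Delta D^b=c'D^{b-2}$, $x\cdot\nabla D=D$ and $\Delta|x|^{-n}=2bn|x|^{-n-2}$. Therefore
\[
\Delta P=|x|^{-n}\big(c'D^{b-2}-2bn(Tr)^b|x|^{-2}\big)\geq\big(c'-2bnT^{-b}\big)D^{b-2}|x|^{-n},
\]
where we used $(Tr)^b|x|^{-2}\leq T^{-b}|x|^{b-2}\leq T^{-b}D^{b-2}$. Fix $T$ so large that $c'-2bnT^{-b}\geq c(1-3/T)^{-2}$. By \eqref{O:delta}, $P$ is a subsolution in $O$. Since $c\geq0$, so is $P-(R/64)^{-a}$.

As $P\leq|x|^{-a}$, the latter function is nonpositive on $\partial O$, except on the sphere $|x|=T^2r$. There it is at most $r^{-a}$, while $u\geq C^{-1}u(re)$ by \eqref{O:cone} with $\theta=1/T$. The comparison principle gives
\[
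u\geq C^{-1}r^au(re)\big(P-(R/64)^{-a}\big)\qquad\text{in }O .
\]
Evaluate this at $te$, with $t=4^{-1/a}R/64$. For large $\Lambda$ this point lies in $O$ and $P(te)\geq\frac12t^{-a}=2(R/64)^{-a}$. Hence $u(re)\leq C(R/r)^au(Re)$, with $C=C(d,c,b)$. Since $b<b_k$, \eqref{O:W1} follows for large $\Lambda$.

\smallskip
\emph{Step 2. Suppose in addition that $u$, extended by zero, agrees a.e.\ with a subharmonic function in $\{|x|>r/2\}$. Let $M(t)=\sup_{|x|\geq t}u$. If $\Lambda$ is large, then}
\begin{equation}\label{O:W2}
M(R)\leq Cu(Re)+(r/R)^{d+1}M(r),
\end{equation}
\emph{where $C$ may depend on $\Lambda'$.}

We work with the subharmonic representative. By the maximum principle, $M(t)$ is attained at a point $x$ with $|x|=t$. Let $12r/\theta\leq t\leq R/128$, and apply the mean value inequality on $B(x,t/2)$. At the points $y$ of this ball with $D(y)\geq\theta|y|$ we have $u(y)\leq Cu(Re)$, by \eqref{O:cone}. Points with $D(y)\leq-\theta|y|$ occur only for $k=1$, and they lie outside $\Omega$. The remaining points lie in a slab of width $4\theta t$, and there $u\leq M(t/2)$. Thus
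\[
M(t)\leq Cu(Re)+C_d\theta M(t/2).
\]
Fix $\theta$ with $C_d\theta\leq2^{-d-2}$ and iterate, starting from $t=R/128$. The number $J$ of admissible steps satisfies $2^J\geq\theta R/(1536r)$. Since $M$ is nonincreasing,
\[
M(R)\leq2Cu(Re)+\Big(\frac{1536r}{\theta R}\Big)^{d+2}M(r).
\]
This gives \eqref{O:W2} for large $\Lambda$.

\smallskip
\emph{Step 3.} Let $B_i$ be the closed ball with centre $t_ie$ and radius $t_i/8$. Let $u_i$ minimize $\int(|\nabla u|^2+c\,\delta^{-2}u^2)$ among all $u\in H^1_0(\Omega)$ with $u\geq1$ on $B_i$. Then $0<u_i\leq1$, $u_i$ is a supersolution in $\Omega$, and it is a solution in $\Omega\setminus B_i$. Comparing $u_i$ with $(u_i-s\varphi)_+$, where $0\leq\varphi\in\cC_0^\infty(\R^d\setminus B_i)$ and $s\downarrow0$, we get $\int\nabla u_i\cdot\nabla\varphi\leq0$. So $u_i$ is subharmonic in $\R^d\setminus B_i$, and Steps 1 and 2 apply to it for $j\leq i-2$.

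By \eqref{O:W1}, $u_i(t_je)\leq\Pi_ju_i(t_0e)$ for $j\leq i-1$. Since $\Pi_{j+1}/\Pi_j\leq(t_j/t_{j+1})^d$, \eqref{O:W2} gives
\[
\frac{M(t_j)}{\Pi_j}\leq Cu_i(t_0e)+\frac12\,\frac{M(t_{j+1})}{\Pi_{j+1}},\qquad j\leq i-2 .
\]
As $u_i=1$ on $B_i$, the weak Harnack inequality along the ray gives $u_i(t_{i-1}e)\geq C^{-1}$. Hence $M(t_{i-1})\leq1\leq C\,\Pi_{i-1}u_i(t_0e)$. By downward induction, $M(t_j)\leq2C\,\Pi_ju_i(t_0e)$ for all $j\leq i-1$.

Finally, $\delta(t_0e)\geq t_0/2$, so $u_i(t_0e)\leq Cu_i(x_0)$ for large $i$. A subsequence of $u_i/u_i(x_0)$ converges locally uniformly to a solution with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nec}]
Since $c<\frac34$, we can choose $b_1<\frac32$ in Lemma \ref{Pole}; take $b_2=1$. By Rademacher's theorem, $\partial\Omega$ has a tangent plane and an inner normal $e$ at almost every point. At such a point, (G0) and (G1) hold with $t_j=\Lambda^{-j}t_0$, for all $j$, as soon as $t_0$ is small. By Egorov's theorem the same $t_0$ works on a compact set $K$ of positive surface measure. Lemma \ref{Pole} gives \eqref{O:pole} on $K$ with $m=d-2+b_1$. Let $\mu$ be the normalized surface measure on $K$, so that $s=d-1$. Then $2m<d+s$, and Lemma \ref{Sup} applies.
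\end{proof}

\begin{proof}[Proof of Theorem \ref{Hol}]
The boundary will carry thin spikes, whose flanks carry thinner spikes, and so on. Seen from the points of a Cantor set, it looks flat on a fraction $\alpha$ of the logarithmic scales. On the remaining scales it looks like a subspace of codimension $2$.

Since $c<c_\alpha$, we can choose $b_1,b_2$ as in Lemma \ref{Pole} with $\alpha(b_1-\frac12)+(1-\alpha)b_2<1$. Equivalently,
\begin{equation}\label{O:m}
m:=d-2+\alpha b_1+(1-\alpha)b_2\quad\text{satisfies}\quad2m<2d-2+\alpha .
\end{equation}

\emph{The domain.} Let $N$ be large, $L=N^{(1-\alpha)/\alpha}$ and $r_k=(NL)^{-k}$. We assume $N,L\geq\max\{\Lambda,100\}$, and note that $L^kr_k=N^{-k}=r_k^\alpha$. For $y\in\R^2$ let
\[
F_k(y)=N^{-k}\Big(1-\frac L{r_k}\dist_\infty(y,r_k\mathbb Z^2)\Big)_+,\qquad F=\sum_{k\geq1}F_k,
\]
where $\dist_\infty$ refers to the maximum norm. The function $F_k$ is $L^{k+1}$-Lipschitz, and
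\begin{equation}\label{O:tail}
0\leq\sum_{j>k}F_j\leq2N^{-k-1}.
\end{equation}
If $r_{k+1}\leq|y-\tilde y|\leq r_k$, then
\[
|F(y)-F(\tilde y)|\leq2L^{k+1}r_k+2N^{-k-1}\leq4NL\,|y-\tilde y|^\alpha .
\]
So $F$ is $\alpha$-H\"older.

Write $x=(x',x_d)$ and $x'=(y,y'')\in\R^2\times\R^{d-3}$. Let $\widetilde\Omega\subset\{x_d>0\}$ be a smooth bounded convex domain containing $\{|x'|<4d\}\times(0,1)$. Let $\chi\in\cC_0^\infty(\{|x'|<3d\})$, with $0\leq\chi\leq1$ and $\chi=1$ for $|x'|\leq2d$. Then
\[
\Omega=\{x\in\widetilde\Omega\,|\,x_d>\chi(x')F(y)\}
\]
is a bounded domain of class $\cC^{0,\alpha}$. In all the balls used below it coincides with $\{x_d>F(y)\}$.

\smallskip
\emph{The Cantor set.} Call $q+\frac{r_k}L[\frac38,\frac58]$ and $q+\frac{r_k}L[-\frac18,\frac18]$, where $q\in r_k\mathbb Z$, intervals of generation $k$ of the first and of the second kind. Each has length $Nr_{k+1}/4$, so it contains at least $n=\lfloor N/5\rfloor$ intervals of the same kind of generation $k+1$. Start from the two intervals of generation $1$ with $q=0$, and keep exactly $n$ subintervals at each step. This yields Cantor sets $K_1,K_2$ with probability measures $\mu_1,\mu_2$ which give mass $n^{1-k}$ to each retained interval of generation $k$.

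Let $\eta\in K_1\times K_2$, and let $q=(q_1,q_2)$ be the point of $r_k\mathbb Z^2$ nearest to $\eta$. On the triangle $|y_2-q_2|\leq y_1-q_1\leq r_k/L$ one has $F_k(y)=N^{-k}-L^{k+1}(y_1-q_1)$. This triangle contains the disc of radius $r_k/(8L)$ about $\eta$. Consequently $F(\eta)$ depends only on $\eta_1$,
\begin{equation}\label{O:mid}
\tfrac38N^{-k}\leq F_k(\eta)\leq\tfrac58N^{-k},
\end{equation}
and, with $L_k=L^2+\dots+L^{k+1}\in[L^{k+1},2L^{k+1}]$,
\begin{equation}\label{O:aff}
\sum_{j\leq k}\big(F_j(y)-F_j(\eta)\big)=-L_k(y_1-\eta_1).
\end{equation}
Formula \eqref{O:aff} holds if $|y-\eta|\leq r_k/(8L)$. It also holds if $y$ and $\eta$ lie in the same product of retained intervals of generation $k$.

Let $K\subset\partial\Omega$ be the set of points $(\eta,\eta'',F(\eta))$ with $\eta\in K_1\times K_2$ and $\eta''\in[0,1]^{d-3}$. Let $\mu$ be the image on $K$ of $\mu_1\times\mu_2\times d\eta''$. Suppose that $\eta_1,\tilde\eta_1\in K_1$ lie in the same interval of generation $k$, but in different intervals of generation $k+1$. By \eqref{O:tail}--\eqref{O:aff} the corresponding values of $F$ differ by at least
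\[
\tfrac34L^{k+1}r_{k+1}-\tfrac14N^{-k-1}-2N^{-k-2}\geq\tfrac14N^{-k-1}.
\]
So confining the height to an interval of length $2t$ confines $\eta_1$ to a set of $\mu_1$-measure at most $Ct^{\ln n/\ln N}$. An interval of length $2t$ has $\mu_2$-measure at most $Ct^{\ln n/\ln(NL)}$. Hence
\[
\mu(B(x,t))\leq Ct^s,\qquad s=d-3+(1+\alpha)\frac{\ln n}{\ln N}.
\]
As $N\to\infty$, $s$ tends to $d-2+\alpha$. By \eqref{O:m} we can fix $N$ so large that $2m<d+s$.

\smallskip
\emph{Verification of Assumption G.} Choose $\kappa\geq2$ with $L^\kappa\geq N$. Let $t_0,t_1,\dots$ be the sequence $r_\kappa,\,r_\kappa/L,\,r_{\kappa+1},\,r_{\kappa+1}/L,\dots$, whose successive ratios are $L,N,L,N,\dots$. Let $e$ be the first coordinate vector. Fix $\xi=(\eta,\eta'',F(\eta))\in K$. For a point $x$ put $t=|x-\xi|$ and $X=y_1-\eta_1$. Note that $|x_d-F(\eta)|\leq t$.

Let $k\geq\kappa$ and $t\leq r_k/(8L)$. Then $t\leq N^{-k-1}$, and \eqref{O:tail}, \eqref{O:aff} give
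\[
|x_d-F(y)-L_kX|\leq3N^{-k-1}\leq3L_kr_{k+1}.
\]
This implies (G1) for $t_j=r_k/L$, $t_{j+1}=r_{k+1}$.

Next let $k\geq\kappa$, $t\leq r_k/32$ and $|y-\eta|>3r_k/L$. Then $F_k(y)=0$. By \eqref{O:tail}, \eqref{O:mid}, and \eqref{O:aff} with $k-1$ in place of $k$,
\[
x_d-F(y)\geq\tfrac38N^{-k}-(1+L_{k-1})t-2N^{-k-1}\geq\Big(\frac38-\frac3{32}-\frac2N\Big)N^{-k}>0 .
\]
This is (G2) for $t_j=r_k$, $t_{j+1}=r_k/L$, with $D(x)=|y-\eta|$.

For (G0) it is enough to show that $x_d>F(y)$ whenever $X\geq\frac34t$ and $0<t\leq r_1/(8L)$. Take $k\geq2$ with $r_k/(8L)<t\leq r_{k-1}/(8L)$. Since $t\leq\frac17L^kX$, \eqref{O:tail} and \eqref{O:aff} give
\begin{equation}\label{O:G0}
x_d-F(y)\geq\tfrac67L^kX+F_k(\eta)-F_k(y)-2N^{-k-1}.
\end{equation}
If $X\leq\frac78r_k$, then $\dist_\infty(y,r_k\mathbb Z^2)\geq\min\{y_1-q_1,\,r_k/L\}$. As $X>\frac3{32}r_k/L$, it follows that $F_k(\eta)-F_k(y)\geq\frac3{32}N^{-k}$. If $X>\frac78r_k$, then $\frac67L^kX>\frac34N^{-k}$, while $F_k(\eta)-F_k(y)\geq-\frac58N^{-k}$. In both cases the right side of \eqref{O:G0} is positive.

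\smallskip
\emph{Conclusion.} Lemma \ref{Pole} applies uniformly for $\xi\in K$, and
\[
\frac{\Pi_{j+2}}{\Pi_j}=N^{d-2+b_1}L^{d-2+b_2}=(NL)^m=\Big(\frac{t_j}{t_{j+2}}\Big)^m .
\]
Thus \eqref{O:Pi} implies \eqref{O:pole}, and Lemma \ref{Sup} finishes the proof.
\end{proof}

\section{Comments, extensions, open problems}\label{S:6}

1. Davies \cite{D2} proved that \eqref{I:Hardy}, with $0<\fh\leq\frac14$, implies $\lambda_1(\Omega_\nu)-\lambda_1(\Omega)=O(\nu^{2\sqrt\fh})$. So Theorem \ref{Schr} ii contains the criterion $V\geq(1-\fh)\delta^{-2}$. It is strictly stronger on every Lipschitz domain whose weak Hardy constant is below $\frac14$. In particular the Hardy constant does not determine the confinement threshold.

\smallskip
2. It is asked in \cite{NN3} whether the Hardy inequality of that paper persists for $\cC^{1+\epsilon}$ boundaries. We do not address that inequality. Theorem \ref{DD} shows that its consequence \eqref{I:NN} persists down to Lipschitz boundaries, where the inequality is false. The factor $1-q$, which accounts in \cite{NN3} for the off-diagonal part of $\bbD$, is not needed for our coefficients. On the other hand, we treat only constant exponents with $0\leq\beta+\gamma<1$, and we require $4v\geq\sigma(1-\sigma)$. The last condition follows from \eqref{E:DD} when $\beta\leq1$.

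\smallskip
3. Above the threshold the operator domain can be identified. Recall that the domain of the Dirichlet Laplacian on a Lipschitz domain is in general not contained in $H^2$.

\begin{theorem}\label{Dom}
Let $\Omega$ be a bounded Lipschitz domain and $c>\frac34$. Then $H=-\Delta+c\,\delta^{-2}$ is self-adjoint on $H^2_0(\Omega)$.
\end{theorem}

\begin{proof}
We use the following result of Caffarelli (see \cite[Chapter 11]{CS}). Let $U$ be as in \eqref{S:U} with $F$ Lipschitz, and let $B$ be a ball centred on $\partial U$. If $u$ is positive and harmonic in $U\cap B$ and vanishes continuously on $\partial U\cap B$, then
\[
C^{-1}u/\delta\leq\partial_du\leq Cu/\delta\qquad\text{in }U\cap B'
\]
for a smaller concentric ball $B'$.

Near a given boundary point take such a $u$, for instance a Green function of $\Omega$. Put $\tilde\delta=u/\partial_du$ and $\eta=\tilde\delta^{1/4}\delta^{3/4}$. Then $\eta$ is comparable to $\delta$, and $|\nabla\ln\eta|^2\leq\frac14|\nabla\ln\tilde\delta|^2+\frac34\delta^{-2}$. For real $\varphi\in\cC_0^\infty(\Omega\cap B')$, Lemma \ref{Two} with $u_1=u$, $u_2=\partial_du$ gives
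\[
(H\varphi,\eta^{-2}\varphi)=h[\varphi/\eta]-\int|\nabla\ln\eta|^2\frac{\varphi^2}{\eta^2}\,dx\geq\Big(c-\frac34\Big)\Big\|\frac\varphi{\eta\delta}\Big\|^2 .
\]
Hence $\|\delta^{-2}\varphi\|\leq C\|H\varphi\|$. For $\varphi\in\cC_0^\infty(\Omega)$ and $\chi\in\cC_0^\infty(\R^d)$ one has $\|H(\chi\varphi)\|\leq C(\|H\varphi\|+\|\varphi\|_{H^1})\leq C\|H\varphi\|$. So a partition of unity extends the estimate to all of $\cC_0^\infty(\Omega)$, and $\|\varphi\|_{H^2}\leq C\|\Delta\varphi\|\leq C\|H\varphi\|$ there. Conversely, $\|\delta^{-2}\varphi\|\leq C\|\varphi\|_{H^2}$, by the one-dimensional Hardy inequality along vertical lines in each chart. Thus the closure of $H$ has domain $H^2_0(\Omega)$. It is self-adjoint by Theorem \ref{Schr}.
\end{proof}

4. Let $c(\alpha,d)$ be the least constant such that $-\Delta+c\,\delta^{-2}$ is essentially self-adjoint on every bounded $\cC^{0,\alpha}$ domain in $\R^d$ for all larger $c$. We have shown that
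\[
c(1,d)=c(\alpha,2)=\frac34,\qquad\frac34<c_\alpha\leq c(\alpha,d)\leq1-\frac{\alpha^2}4\quad\text{for }d\geq3,\ \alpha<1 .
\]
For example, $\frac{225}{256}\leq c(\frac12,d)\leq\frac{240}{256}$ when $d\geq3$. The two bounds have the same limits as $\alpha\to0$ and as $\alpha\to1$, but we do not know the exact value in between. It would also be interesting to find the best constant for simply connected planar domains. By Ancona's inequality \cite{An}, which is \eqref{I:Hardy} with $\fh=\frac1{16}$, it is at most $\frac{15}{16}$.

\end{document}
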